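\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ps}[1]{[\![#1]\!]}

\title[Equivariant change of variables and the motivic zeta function]{Short proofs of the equivariant change of variables formula and of the comparison with the motivic zeta function}
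\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hartmann's change of variables formula for equivariant motivic integrals on formal schemes. It works for every finite group, and consists in factoring the map of Greenberg schemes into an affine bundle and a monomorphism. From this we deduce, without resolution of singularities, her theorem that the equivariant volume Poincar\'e series recovers Denef and Loeser's motivic zeta function with its action of the roots of unity.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $k$ be a field of characteristic zero containing all roots of unity, and let $X_\infty$ be a formal $k\ps{t}$-scheme of relative dimension $m$ whose generic fiber is smooth and carries a gauge form $\omega$. Adjoining a $d$-th root of $t$ gives a pair $(X_\infty(d),\omega(d))$. Nicaise and Sebag \cite{NS} collected the motivic integrals of these pairs in the volume Poincar\'e series
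\[
S(X_\infty,\omega;T)=\sum_{d>0}\Big(\int_{X_\infty(d)}|\omega(d)|\Big)T^d .
\]
When $X_\infty$ is the completion of a smooth variety along the zero locus of a function $f$, they showed that the series of the Gelfand--Leray form is, up to normalization, the motivic zeta function $Z(f;T)$ of Denef and Loeser \cite{DL01}.

The coefficients of $Z(f;T)$ carry an action of the profinite group $\hat\mu$ of roots of unity, which this identity ignores. In order to keep it, Hartmann \cite{Ha} developed a theory of integration with values in the equivariant Grothendieck ring $\M^G_{X_0}$. Her two main results are the following, see \cite[Sections 4.3 and 7.3]{Ha}. The notation is recalled in the text.

\begin{thm*}[Change of variables formula, Theorem \ref{changevar}]
Let $k$ be any perfect field, and let a finite group $G$ act on the $k$-algebra $k\ps{t}$. Let $h:Y_\infty\to X_\infty$ be an equivariant morphism of smooth formal $k\ps{t}$-schemes with good $G$-actions, which is an open immersion on generic fibers and a bijection on unramified points. Then for every naively $G$-integrable function $\alpha$ on $\Gr(X_\infty)$,
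\[
\int_{X_\infty}\LL^{-\alpha}d\mu^G=\int_{Y_\infty}\LL^{-(\alpha\circ h+\ord(\Jac_h))}d\mu^G\in\M^G_{X_0}.
\]
\end{thm*}

\begin{thm*}[Comparison, Theorem \ref{comparison}]
Let $k$ have characteristic zero and contain all roots of unity. Let $X$ be a smooth irreducible $k$-variety of dimension $m+1$, let $f:X\to\A^1_k$ be dominant, and let $X_\infty$ be the completion of $X$ along $X_0=f^{-1}(0)$. Then
\[
S\big(X_\infty,\tfrac{\omega}{df};T\big)=\LL^{-m}Z(f;\LL T)\in\M^{\hat\mu}_{X_0}\ps{T}.
\]
\end{thm*}

\noindent
The purpose of this paper is to give short proofs of both. In \cite{Ha} the first theorem requires in addition that $G$ be abelian and tame and that $k$ contain all roots of unity. These assumptions play no role here.

\medskip\noindent
The proof of the change of variables formula in \cite{Ha} treats the fibers of $\Gr_n(h)$ one at a time. It finds a fixed point of the stabilizer in each fiber, computes the action in coordinates, and spreads the result out. We avoid fibers altogether. Where the Jacobian has order $e$, we regard $\Gr_n(h)$ as a map between two affine bundles over $\Gr_{n-e}(Y_\infty)$. This map has constant rank, so it is an affine bundle over its image, and by Hensel's lemma the image maps monomorphically to $\Gr_n(X_\infty)$. No choice is made, so everything is equivariant. The local ingredients, Hensel's lemma and elementary divisors, are those of the non-equivariant proofs by Denef and Loeser \cite[Lemma 3.4]{DL99}, Looijenga \cite[Section 9]{Lo} and Sebag \cite{Se}. Our argument is closest to Looijenga's, which stresses the affine-linear structure.

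L\^e and Nguyen \cite{LN} have proved a change of variables formula for finite group schemes, in a Grothendieck ring which identifies all lifts of an action from $B$ to $B\times\A^r$, affine or not. We work in Hartmann's ring, where only affine actions are identified.

\medskip\noindent
The comparison theorem is proved in \cite{NS}, \cite{Ha} and \cite{LN} by computing both sides on a resolution of singularities; see also the discussion in \cite[Section 2]{KOW}. Resolution-free descriptions of $Z(f;T)$ are given in \cite{HL} and \cite{FY}, but they rest on Hrushovski--Kazhdan integration and use a thickening of the fiber $f=t$. Our proof compares the two sides directly. Let $C_n$ be the set of arcs $\psi(\pi)$ on $X$ with $f(\psi)\equiv\pi^d \bmod \pi^n$. Reparametrizing arcs shows that $\LL^n$ times the measure of $C_n$ does not depend on $n>d$. For $n=d+1$ this quantity is the $d$-th coefficient of $\LL^{-m}Z(f;\LL T)$. For a suitable large $n$, the flow of a vector field transverse to the fibers of $f$ shows that it is the integral of the Gelfand--Leray form. This last step is a motivic version of the classical description of the $p$-adic local singular series as a density \cite{Ig}, and the flow imitates the usual trivialization of the Milnor fibration.

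Hartmann's formula for $S(X_\infty,\omega;T)$ in terms of a resolution is therefore no longer needed for the comparison. As it is of independent interest, we give a direct proof of it in Theorem \ref{explicit}.

We use no theorem of motivic integration. Apart from standard algebraic and formal geometry, the only input is N\'eron's lemma on the defect of smoothness, which serves to show that the integral of a gauge form is well defined.

\section{Preliminaries}

\subsection{Formal schemes}\label{formal}
Let $k$ be a perfect field and $R=k\ps{t}$. All formal $R$-schemes are separated, flat, topologically of finite type and of pure relative dimension. We write $X_0$ and $X_\eta$ for the special and the rigid generic fiber of $X_\infty$. An \emph{unramified point} is an element of $X_\infty(k'\ps{t})=X_\eta(k'(\!(t)\!))$ with $k'/k$ finite. We will use two elementary remarks.
\begin{enumerate}
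\item[(i)] Let $Y_\infty$ be smooth and connected, with a line bundle. A generator of this bundle over $Y_\eta$ is $t^c$ times a generator over $Y_\infty$, for a unique $c\in\Z$, called its \emph{order}. Indeed, $t$ is a prime element in the ring of every non-empty affine open of $Y_\infty$.
\item[(ii)] If $h:Y_\infty\to X_\infty$ is an open immersion on generic fibers, then it is injective on $A\ps{t}$-points for every finite $k$-algebra $A$. Indeed, $A\ps{t}$ is finite and flat over $R$, so such a point is determined by its generic fiber.
\end{enumerate}

\subsection{Group actions}
Fix a finite group $G$ acting on $R$ by $k$-automorphisms. An action on a scheme or a formal scheme is \emph{good} if each orbit lies in an affine open. A \emph{formal $G$-scheme} is a formal $R$-scheme with a good $G$-action for which the map to $\Spf R$ is equivariant. Morphisms of formal $G$-schemes are equivariant. Goodness passes to invariant subschemes, to fiber products, and to the source of an equivariant affine morphism.

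A \emph{$G$-affine bundle} of rank $r$ is a torsor $V\to B$ under a vector bundle $E\to B$ of rank $r$, with $G$-actions on $V$ and $E$ over an action on $B$, such that the action on $E$ is linear and $E\times_BV\to V$ is equivariant.

\subsection{The equivariant Grothendieck ring}
Let $S$ be a separated $k$-scheme of finite type with a good $G$-action. The ring $K_0^G(\Var_S)$ is generated by the classes of separated $S$-schemes of finite type with a compatible good action. The relations are $[V]=[W]+[V\setminus W]$ for $W\subset V$ closed and invariant, and $[V]=\LL^r[B]$ for a $G$-affine bundle $V\to B$ of rank $r$. Here $\LL=[\A^1\times S]$, with trivial action on $\A^1$. We put $\M^G_S=K_0^G(\Var_S)[\LL^{-1}]$.

Invariant constructible sets have classes, by stratification. Classes are pushed forward along equivariant maps $S\to S'$ without change of notation. If $G$ acts trivially on $S$, an identity in $\M^G_S$ can be checked on a finite open cover of $S$, by inclusion and exclusion.

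\begin{lem}\label{mono}
Let $p:P\to Q$ be an equivariant monomorphism of $S$-schemes as above, and let $C\subset p(P)$ be an invariant constructible subset of $Q$. Then $[p^{-1}(C)]=[C]$.
\end{lem}

\begin{proof}
Stratifying $C$, we may assume that $C=Q$ is reduced. A surjective monomorphism onto the spectrum of a field is an isomorphism. So $p$ is an isomorphism over the generic points of $Q$, and hence over a dense open subset. The largest such subset is invariant, and we conclude by Noetherian induction.
\end{proof}

\section{Greenberg schemes and equivariant morphisms}

\subsection{Truncation maps}
Let $X_\infty$ be a smooth formal $G$-scheme of relative dimension $m$. Its $n$-th Greenberg scheme is the $k$-scheme of finite type with
\[
\Gr_n(X_\infty)(A)=X_\infty\big(A\ps{t}/(t^{n+1})\big)
\]
for all $k$-algebras $A$. We write $\Gr(X_\infty)$ for the projective limit and $\theta_n$ for its map to $\Gr_n(X_\infty)$. The action of $G$ on $R$ extends $A$-linearly to $A\ps{t}$, and $g\in G$ acts on all these schemes by $\psi\mapsto g\circ\psi\circ g^{-1}$. By smoothness, each $A$-point of $\Gr_n(X_\infty)$ lifts to $X_\infty(A\ps{t})$.

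\begin{lem}\label{truncation}
Let $e,n\geq0$ with $2e\leq n+1$. Then $\Gr_n(X_\infty)\to\Gr_{n-e}(X_\infty)$ is a $G$-affine bundle of rank $me$. Its module of translations at an $A$-point $x$ is
\[
\Hom(x^*\Omega_{X_\infty/R},I),\qquad I=t^{n-e+1}A\ps{t}/t^{n+1}A\ps{t}\cong A[t]/(t^e).
\]
A morphism of smooth formal $G$-schemes induces an equivariant affine map of these bundles, whose linear part is given by its differential.
\end{lem}

\begin{proof}
As $I^2=0$ and $X_\infty$ is smooth, the lifts of $x$ form a torsor under the displayed module: two lifts, viewed as ring homomorphisms, differ by a derivation with values in $I$ \cite[III.5]{SGA}. This module is locally free of rank $me$ over $A$ and commutes with base change. The action of $g$ and the map induced by a morphism are given by composition with ring homomorphisms. So they commute with taking differences, and they are $A$-linear on derivations.
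\end{proof}

\noindent
Taking $e=1$, we see that $\Gr_n(X_\infty)$ is smooth and affine over $X_0$. In particular it is reduced and its $G$-action is good.

\subsection{A factorization}

\begin{defn}
A morphism $h:Y_\infty\to X_\infty$ of smooth formal $G$-schemes of relative dimension $m$ is a \emph{parametrization} if
\begin{enumerate}
\item[(a)] its Jacobian determinant is locally a power of $t$ times a unit, and
\item[(b)] it is injective on $A\ps{t}$-points for every finite local $k$-algebra $A$.
\end{enumerate}
We denote by $Y^e_\infty$ the open, closed and invariant part of $Y_\infty$ on which the Jacobian ideal is $(t^e)$. The function $\ord(\Jac_h)$ takes the value $e$ on $\Gr(Y^e_\infty)$.
\end{defn}

\noindent
By Section \ref{formal}, $h$ is a parametrization whenever it is an open immersion on generic fibers. For the rest of this section, fix a parametrization $h$ and an integer $n$ such that $n\geq2e$ whenever $Y^e_\infty\neq\emptyset$. The first step is Hensel's lemma.

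\begin{lem}\label{hensel}
Let $A$ be a finite local $k$-algebra. If $y\in Y^e_\infty(A\ps{t})$ and $x\in X_\infty(A\ps{t})$ satisfy $x\equiv h(y)\bmod t^{n+1}$, then $x=h(z)$ for some $z\equiv y\bmod t^{n-e+1}$.
\end{lem}

\begin{proof}
In \'etale coordinates centered at $y$ and at $h(y)$, the points congruent to them modulo $t$ correspond to vectors $w\in tA\ps{t}^m$, and $h(w)=Jw+Q(w)$. Here $\det J$ is $t^e$ times a unit, and $Q$ consists of power series over $A\ps{t}$ without terms of degree less than two. The point $x$ has the form $t^{n+1}b$, and $J'=t^eJ^{-1}$ has entries in $A\ps{t}$. For $w=t^{n-e+1}J'u$, the equation $h(w)=x$ reads
\[
u=b-t^{n+1-2e}\widetilde Q(u),
\]
where $\widetilde Q$ consists of restricted power series over $A\ps{t}$. Since $n+1-2e>0$, the right hand side is a contraction of $A\ps{t}^m$, so there is a solution.
\end{proof}

\begin{prop}\label{factorization}
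For each $e$ there is an equivariant factorization of $\Gr_n(h)$,
\[
\Gr_n(Y^e_\infty)\xrightarrow{\ q_e\ }P_e\xrightarrow{\ p_e\ }\Gr_n(X_\infty),
\]
such that $q_e$ is a $G$-affine bundle of rank $e$ and $\bigsqcup_eP_e\to\Gr_n(X_\infty)$ is a monomorphism.
\end{prop}

\begin{proof}
Put $B=\Gr_{n-e}(Y^e_\infty)$. By Lemma \ref{truncation},
\[
\Gr_n(Y^e_\infty)\longrightarrow B\times_{\Gr_{n-e}(X_\infty)}\Gr_n(X_\infty)
\]
is an equivariant affine map of $G$-affine bundles over $B$. Take a point of $B$ with residue field $F$ and lift it to $Y^e_\infty(F\ps{t})$. The linear part at this point is the Jacobian matrix of the lift, acting on $(F[t]/(t^e))^m$. The elementary divisors $t^{e_1},\dots,t^{e_m}$ of this matrix satisfy $\sum e_i=e$, so the kernel has dimension $\sum\min(e_i,e)=e$.

Thus the linear part has constant rank. As $B$ is reduced, its kernel and image are subbundles. Hence the image $P_e$ of our map is an affine subbundle of the target, and $q_e:\Gr_n(Y^e_\infty)\to P_e$ is a torsor under the pullback of the kernel. Kernel and image are invariant, so $q_e$ is a $G$-affine bundle of rank $e$. Let $p_e$ be the second projection.

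A morphism of separated $k$-schemes of finite type is a monomorphism if it is injective on $A$-points for all finite local $k$-algebras $A$, because its diagonal is then a closed immersion which is bijective on such points. So take $A$-points of $P_e$ and $P_{e'}$ with the same image in $\Gr_n(X_\infty)$, and lift them to $y\in Y^e_\infty(A\ps{t})$ and $y'\in Y^{e'}_\infty(A\ps{t})$. Lemma \ref{hensel} gives $z\equiv y\bmod t^{n-e+1}$ with $h(z)=h(y')$, and $z=y'$ by (b). Hence $e=e'$, and the two points also have the same image in $B$. Since $P_e\subset B\times\Gr_n(X_\infty)$, they are equal.
\end{proof}

\section{Equivariant integrals and change of variables}

\noindent
Let $X_\infty$ be a smooth formal $G$-scheme of relative dimension $m$. An \emph{invariant cylinder} of degree $n$ is the inverse image $C\subset\Gr(X_\infty)$ of an invariant constructible subset of $\Gr_n(X_\infty)$. By Lemma \ref{truncation} these are the $G$-stable cylinders of \cite{Ha}, and the measure
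\[
\mu^G(C)=[\theta_n(C)]\LL^{-(n+1)m}\in\M^G_{X_0}
\]
does not change when $n$ is increased. A function $\alpha:\Gr(X_\infty)\to\Z$ is \emph{naively $G$-integrable} if its image is finite and its fibers are invariant cylinders. Its integral is
\[
\int_{X_\infty}\LL^{-\alpha}d\mu^G=\sum_{i\in\Z}\LL^{-i}\mu^G(\alpha^{-1}(i)).
\]

\begin{prop}\label{measure}
Let $h:Y_\infty\to X_\infty$ be a parametrization, and let $C\subset\Gr(X_\infty)$ be an invariant cylinder all of whose unramified points lift to $Y_\infty$. Then
\[
\mu^G(C)=\sum_e\LL^{-e}\mu^G\big(h^{-1}(C)\cap\Gr(Y^e_\infty)\big)\in\M^G_{X_0}.
\]
\end{prop}

\begin{proof}
Take $n$ so large that $C$ has degree $n$ and Proposition \ref{factorization} applies, and put $D=\theta_n(C)$. Each closed point of $D$ lifts to an unramified point of $C$. So the constructible set $\bigcup_ep_e(P_e)$ contains all closed points of $D$, and hence contains $D$. By Lemma \ref{mono} and Proposition \ref{factorization},
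\[
[D]=\sum_e[p_e^{-1}(D)]=\sum_e\LL^{-e}[q_e^{-1}p_e^{-1}(D)].
\]
Now $h^{-1}(C)\cap\Gr(Y^e_\infty)$ is the invariant cylinder over $q_e^{-1}p_e^{-1}(D)$, so it remains to multiply by $\LL^{-(n+1)m}$.
\end{proof}

\begin{thm}[Change of variables formula]\label{changevar}
Let $h:Y_\infty\to X_\infty$ be a morphism of smooth formal $G$-schemes which is an open immersion on generic fibers and a bijection on unramified points. If $\alpha$ is naively $G$-integrable on $\Gr(X_\infty)$, then so is $\alpha\circ h+\ord(\Jac_h)$ on $\Gr(Y_\infty)$, and
\[
\int_{X_\infty}\LL^{-\alpha}d\mu^G=\int_{Y_\infty}\LL^{-(\alpha\circ h+\ord(\Jac_h))}d\mu^G\in\M^G_{X_0}.
\]
\end{thm}

\begin{proof}
The morphism $h$ is a parametrization. The invariant cylinders $h^{-1}(\alpha^{-1}(i))\cap\Gr(Y^e_\infty)$ form a finite partition of $\Gr(Y_\infty)$, and $\alpha\circ h+\ord(\Jac_h)$ equals $i+e$ on them. Apply Proposition \ref{measure} to $\alpha^{-1}(i)$, multiply by $\LL^{-i}$ and sum over $i$.
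\end{proof}

\section{Equivariant weak N\'eron models}

\noindent
This section recalls why the integral of a gauge form makes sense. The arguments are the standard ones, compare \cite{LS}, \cite[Sections 5.1 and 6.2]{Ha} and \cite[Section 2.2]{HN}. Let $X_\infty$ be a formal $G$-scheme of relative dimension $m$ with smooth generic fiber.

\begin{defn}
A \emph{smoothening} of $X_\infty$ is a morphism $h:U_\infty\to X_\infty$ from a smooth formal $G$-scheme which is an open immersion on generic fibers and a bijection on unramified points.
\end{defn}

\noindent
The equivariant N\'eron smoothenings of \cite{Ha} are smoothenings in this sense.

For an unramified point $\psi$, let $\delta(\psi)$ be the length of the torsion of $\psi^*\Omega_{X_\infty/R}$. We use the following classical non-equivariant facts, see \cite[Section 3.3]{BLR} and, for formal schemes, \cite[Section 3]{BS}. The function $\delta$ is bounded, and vanishes exactly on the points of the smooth locus. Let $Z\subset X_0$ be a smooth locally closed subscheme such that $\Omega_{X_\infty/R}|_Z$ is locally free and the reductions of unramified points are dense in $Z$. Then each unramified point $\psi$ reducing into $Z$ lifts to a point $\psi'$ of the dilatation with center $Z$, and $\delta(\psi')\leq\max(0,\delta(\psi)-1)$. Here the dilatation is formed in an open of $X_\infty$ in which $Z$ is closed; it is the chart of the blow-up of $Z$ on which $t$ generates the exceptional ideal.

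\begin{lem}\label{existence}
There exists a smoothening of $X_\infty$.
\end{lem}

\begin{proof}
Let $\Sigma\subset X_0$ be the set of reductions of unramified points. Let $Z_1$ be the largest open of the reduced closure of $\Sigma$ which is smooth and on which $\Omega_{X_\infty/R}$ restricts to a locally free sheaf. Repeat with $\Sigma\setminus Z_1$, and so on. This covers $\Sigma$ by finitely many disjoint invariant centers $Z_i$. The disjoint union of their dilatations is a formal $G$-scheme, whose generic fiber is open in $X_\eta$ and has the same unramified points. On it the maximum of $\delta$ is smaller, or zero. Iterate until $\delta=0$ and take the smooth locus.
\end{proof}

\noindent
Let $\omega$ be a $G$-invariant gauge form on $X_\eta$, that is, an invariant generator of $\Omega^m_{X_\eta}$. Given a smoothening $h:U_\infty\to X_\infty$, let $U_{\infty,c}$ be the invariant union of components on which $h^*\omega$ has order $c$, and let $U_{0,c}$ be its special fiber. One defines
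\begin{equation}\label{integral}
\int_{X_\infty}|\omega|=\int_{U_\infty}\LL^{-\ord(h^*\omega)}d\mu^G=\LL^{-m}\sum_c\LL^{-c}[U_{0,c}]\in\M^G_{X_0}.
\end{equation}
This does not depend on $h$. Indeed, Lemma \ref{existence}, applied to the fiber product of two smoothenings modulo $t$-torsion, gives a third one mapping to both. Under pullback the order of a form increases by the order of the Jacobian, so Theorem \ref{changevar} shows that the three values agree. In particular \eqref{integral} is the integral of \cite{Ha}.

\section{The volume Poincar\'e series}

\noindent
From now on $k$ has characteristic zero and contains all roots of unity.

\subsection{Definition}
For $d>0$ put $R(d)=k\ps{\pi}$ with $\pi^d=t$, and let $\xi\in\mu_d$ act by $\pi\mapsto\xi^{-1}\pi$. We apply the previous sections to $R(d)$, with uniformizer $\pi$, and to $G=\mu_d$. Let $X_\infty$ be a formal $R$-scheme of relative dimension $m$ with smooth generic fiber, and let $\omega$ be a gauge form on $X_\eta$. Base change to $R(d)$ gives a formal $\mu_d$-scheme $X_\infty(d)$ with special fiber $X_0$ and an invariant gauge form $\omega(d)$. With $\M^{\hat\mu}_{X_0}=\varinjlim\M^{\mu_d}_{X_0}$, the \emph{equivariant volume Poincar\'e series} is
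\[
S(X_\infty,\omega;T)=\sum_{d>0}\Big(\int_{X_\infty(d)}|\omega(d)|\Big)T^d\in\M^{\hat\mu}_{X_0}\ps{T}.
\]

\begin{rem}
We identify $\mu_d$ with the Galois group as in \cite[Section 2.1]{HN}. Then $\xi$ acts on arcs by $\psi(\pi)\mapsto\psi(\xi\pi)$, as in \cite{DL01}. With the opposite identification, which is the one written in \cite{Ha}, the actions on $\widetilde E^o_J$ and $\mathcal X_{d,1}$ below must be inverted too.
\end{rem}

\subsection{Computation on a resolution}
This subsection is not used in Section \ref{application}. Let $X'_\infty\to X_\infty$ be an isomorphism on generic fibers, where $X'_\infty$ is regular and its special fiber $\sum_{i\in I}N_iE_i$ has strict normal crossings. Let $\nu_i$ be the order of $\omega$ at the generic point of $E_i$, measured in $\Omega^m_{X'_\infty/R}$ modulo torsion.

For $\emptyset\neq J\subset I$ put $E^o_J=\bigcap_{i\in J}E_i\setminus\bigcup_{i\notin J}E_i$ and $m_J=\gcd(N_i)_{i\in J}$. Locally along $E^o_J$ write $t=u_J\prod_{i\in J}x_i^{N_i}$, with $u_J$ a unit and $x_i$ an equation of $E_i$. The equations $u_Jz^{m_J}=1$ define a cover $\widetilde E^o_J\to E^o_J$, on which $\mu_{m_J}$ acts by scaling $z$.

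The following formula is from \cite[Section 6.5]{Ha}. We prove it by sorting points according to their contact orders with the $E_i$, as Denef and Loeser do for arcs. Bultot and Nicaise \cite{BN} give a related computation in logarithmic terms.

\begin{thm}\label{explicit}
In $\M^{\hat\mu}_{X_0}\ps{T}$ we have
\[
S(X_\infty,\omega;T)=\LL^{-m}\sum_{\emptyset\neq J\subset I}(\LL-1)^{|J|-1}[\widetilde E^o_J]\prod_{i\in J}\frac{\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}.
\]
\end{thm}

\begin{proof}
A smoothening of $X'_\infty(d)$ is one of $X_\infty(d)$, so we may take $X_\infty=X'_\infty$. The claim is now local. Thus let $X_\infty=\Spf V$, with coordinates $x_0,\dots,x_m$ over $k$ such that $I\subset\{0,\dots,m\}$, $E_i=\{x_i=0\}$ and $t=u\prod_{i\in I}x_i^{N_i}$ for a unit $u$.

Put $\beta_j=dx_j/x_j$ for $j\in I$ and $\beta_j=dx_j$ otherwise. Let $\beta=\bigwedge_j\beta_j$ and $\eta_i=\bigwedge_{j\neq i}\beta_j$. For $i\in I$ we have, in continuous differentials over $k$,
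\begin{equation}\label{log}
\frac{dt}{t}\wedge\eta_i=\pm\Big(N_i+\frac{x_i}{u}\frac{\partial u}{\partial x_i}\Big)\beta,
\qquad
\frac{dt}{t}\wedge\omega=(\text{unit})\prod_{j\in I}x_j^{\nu_j}\,\beta.
\end{equation}
In the second formula, the coefficient is invertible in $V[1/t]$, hence a unit times a monomial. The exponents are read off from the first formula, since $\eta_i$ generates $\Omega^m_{X_\infty/R}$ modulo torsion at the generic point of $E_i$.

Fix $d$. For $\kappa\in\Z_{\geq0}^I$ with $\sum\kappa_iN_i=d$ and support $J$, let $U_\kappa$ be the $\pi$-adic completion of
\[
\Spec V[\pi,(a_i)_{i\in I}]\Big/\Big((x_i-\pi^{\kappa_i}a_i)_{i\in I},\ u\prod_{i\in I}a_i^{N_i}-1\Big),
\]
on which $\xi\in\mu_d$ acts by $a_i\mapsto\xi^{\kappa_i}a_i$. Its generic fiber is the open part of $X_\infty(d)_\eta$ where $|x_i|=|\pi|^{\kappa_i}$ for all $i\in I$. These parts are disjoint and contain all unramified points. The special fiber of $U_\kappa$ is
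\[
\Big\{(p,a)\in E^o_J\times\Gm^J\ \Big|\ u_J(p)\prod_{i\in J}a_i^{N_i}=1\Big\}.
\]
For $i\in J$ it is \'etale over $E^o_J\times\Gm^{J\setminus\{i\}}$, so it is smooth of dimension $m$. It is cut out by $\pi$ and $|I|+1$ further equations in a regular scheme of dimension $m+|I|+2$. These therefore form a regular sequence, and $U_\kappa$ is flat, hence smooth, over $R(d)$. So $\bigsqcup_\kappa U_\kappa$ is a smoothening of $X_\infty(d)$.

As $dx_j/x_j=da_j/a_j$, the same \'etale map shows that $\eta_i$ generates $\Omega^m_{U_\kappa/R(d)}$ for $i\in J$. By \eqref{log}, $\omega(d)$ has order $\sum\kappa_i\nu_i$ on $U_\kappa$.

Finally, the character $z=\prod_{i\in J}a_i^{N_i/m_J}$ is part of a basis of characters of $\Gm^J$, and $\xi$ multiplies it by $\xi^{d/m_J}$. Hence the special fiber of $U_\kappa$ is $\widetilde E^o_J\times\Gm^{|J|-1}$, with $\mu_d$ acting by scalars on each factor $\Gm$. So $U_\kappa$ contributes
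\[
\LL^{-m}(\LL-1)^{|J|-1}[\widetilde E^o_J]\prod_{i\in J}(\LL^{-\nu_i}T^{N_i})^{\kappa_i}
\]
to the series. Summing over all $\kappa\neq0$ gives the claim.
\end{proof}

\section{Application to the motivic zeta function}\label{application}

\noindent
Let $X$ be a smooth irreducible $k$-variety of dimension $m+1$ and let $f:X\to\A^1_k$ be dominant. The completion $X_\infty$ of $X$ along $X_0=f^{-1}(0)$ is a formal $R$-scheme via $t=f$. Removing finitely many fibers, we may assume that $f$ is smooth outside $X_0$.

For a generator $\omega$ of $\Omega^{m+1}_X$, the \emph{Gelfand--Leray form} is the gauge form $\omega/df$ on $X_\eta$ with $df\wedge(\omega/df)=\omega$. Generators exist locally and differ by units on $X$, which do not affect the orders in \eqref{integral}. So $S(X_\infty,\frac{\omega}{df};T)$ is defined, and independent of $\omega$, whether or not a global generator exists.

Fix $d>0$ and put $G=\mu_d$. Let $W_\infty$ be the $\pi$-adic completion of $X\times_kR(d)$. This is a smooth formal $G$-scheme, $\Gr_n(W_\infty)$ is the scheme of $n$-jets $\psi(\pi)$ on $X$, and $X_\infty(d)$ is the hypersurface $f=\pi^d$ in $W_\infty$. For $n>d$ consider the invariant cylinder
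\[
C_n=\{\psi\in\Gr(W_\infty)\mid f(\psi)\equiv\pi^d\bmod\pi^n\}.
\]
It lies over $X_0$, and we regard its measure as an element of $\M^G_{X_0}$. Let $\mathcal X_{d,1}=\theta_d(C_{d+1})$. The \emph{motivic zeta function} of \cite{DL01} is
\[
Z(f;T)=\sum_{d>0}[\mathcal X_{d,1}]\LL^{-(m+1)d}T^d\in\M^{\hat\mu}_{X_0}\ps{T}.
\]

\subsection{Reparametrizing arcs}

\begin{lem}\label{repar}
For all $n>d$ we have $\LL^n\mu^G(C_n)=[\mathcal X_{d,1}]\LL^{-(d+1)m}$.
\end{lem}

\begin{proof}
For $n=d+1$ this is the definition of the measure. For $n>d$, the substitution $\sigma_c(\pi)=\pi+c\pi^{n-d+1}$ is invertible and satisfies
\[
\sigma_c(\pi)^d\equiv\pi^d+dc\,\pi^n\bmod\pi^{n+1}.
\]
Hence
\[
\theta_n(C_{n+1})\times\A^1\to\theta_n(C_n);\quad(\psi,c)\mapsto\psi(\sigma_c(\pi))
\]
is an isomorphism over $X_0$. Its inverse reads off $dc$ as the coefficient of $\pi^n$ in the value of $f$, and then substitutes $\sigma_c^{-1}$. It is equivariant if $\xi$ multiplies $c$ by $\xi^{n-d}$. This action is linear, so $\mu^G(C_n)=\LL\,\mu^G(C_{n+1})$.
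\end{proof}

\subsection{The Gelfand--Leray integral as a density}

\begin{lem}\label{density}
Assume that $X$ is affine and that $\omega$ generates $\Omega^{m+1}_X$. Then for some $N>d$,
\[
\int_{X_\infty(d)}\Big|\frac{\omega}{df}(d)\Big|=\LL^N\mu^G(C_N).
\]
\end{lem}

\begin{proof}
As $f$ vanishes on its critical locus, the Nullstellensatz gives a vector field $v$ on $X$ and an integer $a\geq1$ with $v(f)=f^a$. Put $N=d(a+1)$, so that $\pi^N=t^{a+1}$. The $\pi$-adically convergent series
\[
\Phi_s^*=\exp(stv)=\sum_{j\geq0}\frac{(st)^j}{j!}v^j
\]
defines an action $\Phi$ of the additive group $\mathbb D=\Spf R(d)\{s\}$ on $W_\infty$. It is $G$-equivariant if $G$ fixes $s$. Take any smoothening $h:U_\infty\to X_\infty(d)$, and consider
\[
H:\mathbb D\times U_\infty\to W_\infty;\quad(s,y)\mapsto\Phi_s(h(y)).
\]

\medskip\noindent
\textit{Points.}
We have $f\circ\Phi_s=\varphi_s\circ f$, where $\varphi_s$ is the flow defined in the same way by the vector field $z^a\partial_z$ on the line. Its value at $z=t$ is
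\[
\varphi_s(t)=t+t^{a+1}\big(s+t\rho(s)\big),\qquad\rho\in R\{s\}.
\]
So for a finite local $k$-algebra $A$, the map $s\mapsto\varphi_s(t)$ is a bijection from $A\ps{\pi}$ onto $t+\pi^NA\ps{\pi}$. Therefore a point $\psi\in W_\infty(A\ps{\pi})$ has the form $\Phi_s(x)$ with $f(x)=t$ if and only if $f(\psi)\equiv t\bmod\pi^N$. In that case $s$ is determined by $\varphi_s(t)=f(\psi)$, and $x=\Phi_{-s}(\psi)$. Now $h$ is injective on $A\ps{\pi}$-points by Section \ref{formal}, and bijective on unramified points. Hence $H$ is injective on $A\ps{\pi}$-points, and every unramified point of $C_N$ lifts along $H$. The displayed formula also shows that $H$ maps all of $\Gr(\mathbb D\times U_\infty)$ into $C_N$.

\medskip\noindent
\textit{The Jacobian.}
The differential of $H$ sends $\partial_s$ to $d\Phi_s(tv)$, and a tangent vector $w$ of $U_\infty$ to $d\Phi_s(dh(w))$. As $\Phi_s$ is an automorphism, $H^*\omega$ is a unit times $t\,ds\wedge h^*(\iota_v\omega)$, where $\iota_v$ denotes contraction. From $df\wedge\iota_v\omega=v(f)\omega$ we get $\iota_v\omega=t^a\,\omega/df$ on $X_\eta$. Thus
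\[
H^*\omega=(\text{unit})\cdot\pi^N\,ds\wedge h^*\Big(\frac{\omega}{df}(d)\Big).
\]
In the notation of \eqref{integral}, the Jacobian ideal of $H$ on $\mathbb D\times U_{\infty,c}$ is therefore $(\pi^{N+c})$.

\medskip\noindent
So $H$ is a parametrization, and Proposition \ref{measure}, restricted from $X$ to $X_0$, gives
\[
\mu^G(C_N)=\sum_c\LL^{-N-c}\,[\A^1\times U_{0,c}]\,\LL^{-(m+1)}=\LL^{-N}\int_{X_\infty(d)}\Big|\frac{\omega}{df}(d)\Big|.\qedhere
\]
\end{proof}

\subsection{The comparison theorem}

\begin{thm}\label{comparison}
For $X$ and $f$ as at the beginning of this section,
\[
S\big(X_\infty,\tfrac{\omega}{df};T\big)=\LL^{-m}Z(f;\LL T)\in\M^{\hat\mu}_{X_0}\ps{T}.
\]
\end{thm}

\begin{proof}
The claim is local on $X_0$, so we may assume that $X$ is affine and $\Omega^{m+1}_X$ is trivial. By Lemmas \ref{density} and \ref{repar}, the coefficient of $T^d$ on the left is
\[
[\mathcal X_{d,1}]\LL^{-(d+1)m}=\LL^{-m}\cdot[\mathcal X_{d,1}]\LL^{-(m+1)d}\cdot\LL^d,
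\]
which is the coefficient of $T^d$ on the right.
\end{proof}

\end{document}
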